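\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\f}{{\varphi}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\lright}{\longrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of analytic rigidity]{A short proof of analytic rigidity
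for $K$-trivial extremal contractions of smooth 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tam\'as says that a $K$-trivial extremal contraction of a smooth
3-fold, taking a normal divisor $D$ of degree $\geq 5$ to a point, is
determined analytically by $D$ and its normal bundle. We deduce it from one
vanishing theorem for the K\"ahler differentials of $D$, which comes down to
computing five Wronskians of elliptic functions. The proof treats all $D$ at
once and uses no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Mori's classification \cite{Mori} shows that when a $K$-negative extremal
contraction of a smooth 3-fold takes a divisor to a point, the divisor and its
normal bundle determine an analytic neighborhood of the divisor. This property
is called \emph{analytic rigidity} (Definition \ref{D:rigid}). We give a new
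proof of the $K$-trivial counterpart, which is due to C.~Tam\'as
\cite[Theorem 1.1]{Tamas}.

\begin{theorem}[Main Theorem]\label{T:main}
Let $\f\colon X\to Y$ be a $K$-trivial birational extremal contraction, where
$X$ is a smooth complex projective 3-fold and $Y$ is normal and projective.
Assume that its exceptional locus is a normal divisor $D$ with
$(\omega_D^2)\geq 5$, and that $\f(D)$ is a point. Then $\f$ is analytically
rigid.
\end{theorem}

For smooth $D$ the result was known earlier; see Gross \cite{Gross} and the
account in \cite{Tamas}. For singular $D$ the only proof we know of is the one
in \cite{Tamas}. It rests on two facts: $H^1(D,\T_D)=0$, and the singular
scheme of $D$ imposes independent conditions on $|-K_D|$. Both are checked
against a list of 22 configurations of points in the plane, with sample cases
written out. The first is obtained by following vector fields through the
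blow-ups and comparing $D$ with its minimal resolution. The second is obtained
by finding equations for $D$ by computer elimination.

We replace all of this by the single statement
\begin{equation}\label{E:V}
H^1(D,\Omega_D\otimes\omega_D^{-k})=0\qquad\text{for all }k\geq 1,
\end{equation}
where $\Omega_D$ is the sheaf of K\"ahler differentials, not its reflexive
hull.

The proof runs as follows. As in \cite{Tamas}, we compare two embeddings of $D$
first to first order, then to all orders, and then apply the formal principle
(\S\ref{formal}). The new observation (\S\ref{red}) is that \eqref{E:V}
produces many global vector fields on $D$, and that their Lie derivatives
settle both comparisons. Differentiating the class of a first-order
neighborhood, we find that these classes form a single orbit of $\Aut(D)$.
Differentiating an anticanonical section, we obtain the independence of
conditions, which removes the higher obstructions. Finally, in \S\ref{vanish}
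we prove \eqref{E:V} by restricting to an elliptic curve. The use of $\Aut(D)$
also fills a gap in the first-order step of \cite{Tamas}; see Remark
\ref{R:aut}.

Several ingredients come from earlier work. The description of first-order
neighborhoods is that of Bayer and Eisenbud \cite[\S1]{BE}. The computation
with the Euler field in Lemma \ref{L:local} is familiar from the local
classification of volume forms \cite{Varchenko, DR}, and the open orbit
argument is the one known as Mather's lemma. Lemma \ref{L:wronski}(2) is a
special case of the surjectivity of Gaussian maps \cite{BEL}, and passing
between a surface and its hyperplane section by such maps goes back to
\cite{Wahl, BM}. For smooth $D$, \eqref{E:V} is an instance of Bott vanishing
\cite{Totaro}; the analogue for reflexive differentials on singular $D$ was
studied by Baker (see \cite[\S2]{Joshi}). We prove what we need of these
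directly. Beyond textbook facts we quote only Theorems \ref{T:HW} and
\ref{T:HR}, both of which are also used in \cite{Tamas}.

\medskip
\noindent{\bf Conventions/Notations.}
\begin{enumerate}
\item The ground field is $\C$. By GAGA we may treat coherent sheaves on
projective schemes as analytic sheaves.
\item $\T_D$ is the dual of $\Omega_D$, and
$\T^1=\mathcal Ext^1(\Omega_D,\OO_D)$.
\item We put $L=\omega_D^{-1}$ and $\mathcal F(k)=\mathcal F\otimes L^k$. The
degree of $D$ is $d=(L^2)$.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Contractions and rigidity}

We consider birational morphisms $\f\colon X\to Y$ from a smooth projective
3-fold onto a normal variety, whose reduced exceptional locus $D$ has
codimension one and is mapped to a point $q$. We call these
\emph{contractions}.

\begin{definition}\label{D:rigid}
A contraction $\f$ is \emph{extremal} if the curves in $D$ are numerically
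proportional on $X$, and \emph{$K$-trivial} if $K_X$ has degree zero on them.
It is \emph{analytically rigid} if, for every contraction
$\f'\colon X'\to Y'$ with $(D',\N_{D'/X'})\simeq(D,\N_{D/X})$, there are
analytic neighborhoods $U\supset D$ and $U'\supset D'$ and an isomorphism
$(U,D)\simeq(U',D')$ that descends to $(\f(U),q)\simeq(\f'(U'),q')$.
\end{definition}

\subsection{The exceptional divisor}

A \emph{del Pezzo surface} is a projective Gorenstein surface on which $L$ is
ample.

\begin{theorem}[{Hidaka--Watanabe \cite[Theorem 2.2, Proposition 4.2]{HW}}]
\label{T:HW}
Let $D$ be a normal del Pezzo surface of degree $d$. Then $H^1(D,L^k)=0$ for
all $k\in\mathbb Z$, and $|L|$ contains a smooth elliptic curve. Either $D$ has
at most Du Val singularities, or it is the cone over an elliptic curve
polarized by a line bundle of degree $d$.
\end{theorem}

The following is standard; compare \cite[Theorem 5.2]{Gross} and
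\cite[\S2]{Tamas}.

\begin{proposition}\label{P:D}
In the situation of Theorem \ref{T:main}, $D$ is a del Pezzo surface with at
most Du Val singularities, and $\N_{D/X}\simeq\omega_D$.
\end{proposition}

\begin{proof}
By Zariski's main theorem $D=\f^{-1}(q)$ is connected. Being normal, it is
irreducible, and being a divisor in $X$, it is Gorenstein. Let $H$ be ample on
$X$. Extremality gives $D|_D\equiv cH|_D$ for some $c\in\mathbb Q$. Take a
hyperplane section $B$ of $Y$ through $q$ and write $\f^*B=mD+B'$, where $m>0$
and $B'$ is effective and does not contain $D$. Since $B'$ maps onto $B$, it
meets $D$. So $-mD|_D\sim B'|_D$ is effective and nonzero, and $c<0$. By
adjunction and $K$-triviality, $L\equiv-cH|_D$ is ample.

The vertex of an elliptic cone of degree $d\geq5$ has embedding dimension
$d>3$. So $D$ is not such a cone, and its singularities are Du Val.

The line bundle $F=\omega_X|_D$ is numerically trivial. Serre duality gives
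$h^2(F)=h^2(\OO_D)=0$, so Riemann--Roch gives
$h^0(F)\geq\chi(F)=\chi(\OO_D)=1$. A numerically trivial line bundle with a
nonzero section is trivial. Hence $\N_{D/X}\simeq\omega_D$ by adjunction.
\end{proof}

From now on $D$ is any del Pezzo surface of degree $d\geq5$ with at most Du Val
singularities. We fix $s\in H^0(D,L)$ whose divisor $C$ is a smooth elliptic
curve. As a smooth Cartier divisor, $C$ contains no singular point of $D$.

\section{Formal equivalence and infinitesimal neighborhoods}\label{formal}

By an \emph{embedding} we mean a closed embedding of $D$ in a smooth 3-fold
$X$, with ideal sheaf $\I$, together with an isomorphism $\I/\I^2\simeq L$. Put
$D_\nu=(D,\OO_X/\I^\nu)$, and use primes for a second embedding. A
\emph{$\nu$-equivalence} is an isomorphism $D_\nu\simeq D'_\nu$; it need not be
the identity on $D$. A \emph{formal equivalence} is a compatible system of
$\nu$-equivalences for all $\nu$.

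\subsection{From 2-equivalence to analytic equivalence}

\begin{theorem}[{Grauert \cite{Grauert}, Hironaka--Rossi \cite[Theorem 3]{HR}}]
\label{T:HR}
Let $A\subset M$ and $A'\subset M'$ be compact connected reduced analytic
subspaces of complex manifolds, each of which can be blown down to a point. If
the formal completions of $M$ along $A$ and of $M'$ along $A'$ are isomorphic,
then there is a biholomorphism between neighborhoods of $A$ and $A'$ that takes
$A$ onto $A'$.
\end{theorem}

The next lemma is the usual extension argument from the same papers.

\begin{lemma}\label{L:extend}
If $H^1(D,\T_X|_D(\nu))=0$ for all $\nu\geq2$, then every 2-equivalence extends
to a formal equivalence.
\end{lemma}

\begin{proof}
Let $\psi\colon D_\nu\to D'_\nu$ be an isomorphism, with $\nu\geq2$. As $X'$ is
smooth, $\psi$ extends locally to morphisms $D_{\nu+1}\to X'$. The local
extensions form a torsor under $(\psi^*\T_{X'})|_D\otimes\I^\nu/\I^{\nu+1}$.
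This sheaf is isomorphic to $\T_X|_D(\nu)$, because
$\Omega_X|_D=\Omega_{D_\nu}|_D$ and likewise for $X'$. So a global extension
exists. Since $\nu\geq2$, it pulls back a local generator of $\I'$ to a local
generator of $\I/\I^{\nu+1}$. It therefore factors through $D'_{\nu+1}$ and is
bijective on the graded pieces of the structure sheaves. Thus it is a
$(\nu+1)$-equivalence.
\end{proof}

\subsection{The class of a first-order neighborhood}

An embedding has a conormal sequence
\begin{equation}\label{E:conormal}
0\lright L\lright\Omega_X|_D\lright\Omega_D\lright0,
\end{equation}
which is exact on the left because $D$ is reduced. Dualizing gives
\begin{equation}\label{E:normal}
0\lright\T_D\lright\T_X|_D\lright\N_{D/X}\lright\T^1\lright0.
\end{equation}
Let $Z\subset D$ be the finite subscheme defined, in terms of a local equation
$f(x,y,z)$ of $D$, by the ideal $J=(f,f_x,f_y,f_z)$. The middle map in
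\eqref{E:normal} has image $\I_Z\N_{D/X}$, so $\T^1=\N_{D/X}|_Z$. In particular
$\I_Z$ is the annihilator of $\T^1$, and $Z$ depends only on $D$.

Let $e_X\in H^0(D,\T^1(1))$ be the image of the class of \eqref{E:conormal} in
the exact sequence
\begin{equation}\label{E:locglob}
0\lright H^1(D,\T_D(1))\lright\Ext^1(\Omega_D,L)\lright H^0(D,\T^1(1)).
\end{equation}
Equivalently, $e_X$ is the image of $1$ under the surjection
$\OO_D=\N_{D/X}(1)\to\T^1(1)$. So $e_X$ \emph{generates} the sheaf $\T^1(1)$.

\begin{lemma}\label{L:ribbon}
If $H^1(D,\T_D(1))=0$, then two embeddings with $e_X=e_{X'}$ are 2-equivalent.
\end{lemma}

\begin{proof}
By \eqref{E:locglob} the two conormal sequences are isomorphic extensions. But
\eqref{E:conormal} determines $D_2$. Indeed, $h\mapsto(h|_D,\dd h)$ is a ring
homomorphism
\[
\OO_X/\I^2\lright
\{(a,\alpha)\in\OO_D\oplus\Omega_X|_D:\ \alpha\text{ maps to }\dd a\in\Omega_D\}
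\]
for the product $(a,\alpha)(b,\beta)=(ab,a\beta+b\alpha)$. It is a map of
extensions of $\OO_D$ by $L$, hence an isomorphism.
\end{proof}

\section{Reduction to the vanishing of $H^1(D,\Omega_D(k))$}\label{red}

\subsection{Local computations}

Consider the two invertible $\OO_Z$-modules
\[
\M_0=\T^1(1),\qquad \M_1=L|_Z.
\]
They are intrinsically attached to $D$. So local automorphisms of $D$ act on
them, and a vector field $v$ acts by the Lie derivative $\Lie_v$, the
derivative of pull-back along its flow.

Using the natural map $\Omega^2_D\to\omega_D$, define
\begin{equation}\label{E:ham}
\Omega_D(1)\lright\T_D,\qquad
\alpha\otimes\sigma\longmapsto\bigl(h\mapsto\sigma(\alpha\wedge\dd h)\bigr).
\end{equation}
This is an isomorphism on the smooth locus. Let $\HH\subset\T_D$ be its image.

\begin{lemma}\label{L:local}
Let $j\in\{0,1\}$, and let $e$ be a section generating $\M_j$. The $\C$-linear
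map of sheaves $\T_D\to\M_j$, $v\mapsto\Lie_ve$, vanishes on $\HH$ and is
surjective.
\end{lemma}

\begin{proof}
Near a singular point write $D=\{f=0\}\subset U\subset\C^3$, where $f$ is one
of the ADE polynomials. Each of these is weighted homogeneous of some degree
$n$, for positive integer weights with $w_1+w_2+w_3=n+1$.

We have $\T^1=\OO_U(D)|_Z$, and $L=\omega_U^{-1}(-D)|_D$ by adjunction. Hence
\[
\M_j=\omega_U^{-1}(-jD)|_Z,
\]
compatibly with automorphisms of the germ of the pair $(U,D)$. A germ of a
vector field on $D$ lifts to a germ $v$ on $U$ with $v(f)\in(f)$, whose flow
consists of such automorphisms. Represent $e$ by
$uf^j\,\partial_x\wedge\partial_y\wedge\partial_z$ with $u$ a unit. Then
$\Lie_ve=\lambda(v)e$, where
\[
\lambda(v)=\frac{v(u)}{u}+j\,\frac{v(f)}{f}-\dv v\ \in\ \C\{x,y,z\}/J.
\]

The sheaf $\omega_D$ is generated by
$\dd x\wedge\dd y/f_z=\dd y\wedge\dd z/f_x=\dd z\wedge\dd x/f_y$. So $\HH$ is
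generated by $f_y\partial_x-f_x\partial_y$ and its cyclic permutations. For
$v=h(f_y\partial_x-f_x\partial_y)$, with $h$ any function, we have $v(u)\in J$,
$v(f)=0$ and $\dv v=f_yh_x-f_xh_y\in J$. Thus $\lambda$ vanishes on $\HH$.

Now let $E=w_1x\partial_x+w_2y\partial_y+w_3z\partial_z$, and let $m$ be a
monomial of weight $k\geq0$. Then $mE(f)=nmf$ and $\dv(mE)=(n+1+k)m$, while
$E(u)/u$ vanishes at the origin. Therefore
\[
\lambda(mE)=(jn-n-1-k)\,m+(\text{terms of weight}>k).
\]
The coefficient of $m$ is nonzero because $j\leq1$. All monomials of large
weight lie in $J$, so descending induction on $k$ shows that every monomial is
in the image of $\lambda$.
\end{proof}

\subsection{Global consequences}

In this subsection we assume \eqref{E:V}, which is proved independently in
\S\ref{vanish}.

\begin{proposition}\label{P:fields}
We have $H^1(D,\T_D(k))=0$ for $k\geq0$. Moreover, for $j\in\{0,1\}$ and every
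$e\in H^0(D,\M_j)$ generating $\M_j$, the map
\[
H^0(D,\T_D)\lright H^0(D,\M_j),\qquad v\longmapsto\Lie_ve,
\]
is surjective.
\end{proposition}

\begin{proof}
The kernel and cokernel of \eqref{E:ham} have finite support. So for $k\geq0$,
\eqref{E:V} gives $H^1(\HH(k))=0$ and then $H^1(\T_D(k))=0$. In particular
$H^0(\T_D)\to H^0(\T_D/\HH)$ is surjective. By Lemma \ref{L:local},
$v\mapsto\Lie_ve$ induces a surjection of skyscraper sheaves
$\T_D/\HH\to\M_j$, and this is surjective on global sections.
\end{proof}

The cases $j=0$ and $j=1$ give the two comparisons we need.

\begin{corollary}\label{C:first}
Any two embeddings of $D$ are 2-equivalent.
\end{corollary}

\begin{proof}
The algebraic group $G=\Aut(D)$ has Lie algebra $H^0(\T_D)$. It acts linearly
on $W=H^0(\M_0)$ and preserves the set $W^\circ$ of generators. This set is the
complement of finitely many complex hyperplanes, one for each singular point,
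so it is connected. For each $e\in W^\circ$, the orbit map $g\mapsto g^*e$ is a
submersion by Proposition \ref{P:fields}. Thus all orbits in $W^\circ$ are
open, and so there is only one.

Given two embeddings, choose $g\in G$ with $g^*e_{X'}=e_X$. Composing the
embedding $D\to X'$ with $g$ replaces $e_{X'}$ by $g^*e_{X'}$. Now apply Lemma
\ref{L:ribbon}.
\end{proof}

\begin{corollary}\label{C:higher}
For every embedding and every $\nu\geq2$, we have $H^1(D,\T_X|_D(\nu))=0$.
\end{corollary}

\begin{proof}
The section $s|_Z$ generates $\M_1$. For $v\in H^0(\T_D)$, its Lie derivative
is the restriction of $\Lie_vs\in H^0(L)$. So $H^0(L)\to H^0(L|_Z)$ is
surjective by Proposition \ref{P:fields}. Multiplying by $s^{k-1}$ shows that
$H^0(L^k)\to H^0(L^k|_Z)$ is surjective for all $k\geq1$. Since $H^1(L^k)=0$,
it follows that $H^1(\I_Z(k))=0$ for $k\geq1$. By \eqref{E:normal} there is an
exact sequence
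\[
0\lright\T_D(\nu)\lright\T_X|_D(\nu)\lright\I_Z(\nu-1)\lright0,
\]
and both outer terms have vanishing $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, given \eqref{E:V}]
Let $\f'\colon X'\to Y'$ be as in Definition \ref{D:rigid}. By Proposition
\ref{P:D}, both $D\subset X$ and $D\simeq D'\subset X'$ are embeddings in the
sense of \S\ref{formal}. They are 2-equivalent by Corollary \ref{C:first}, and
formally equivalent by Corollary \ref{C:higher} and Lemma \ref{L:extend}.
Theorem \ref{T:HR} gives an isomorphism of neighborhoods
$(U,D)\simeq(U',D')$. Since $\f$ is proper and $Y$ is normal, $\f(U)$ is the
space obtained from $U$ by collapsing $D$ to a point, with structure sheaf
$\f_*\OO_U$. The same holds for $\f'(U')$, so the isomorphism descends.
\end{proof}

\begin{remark}\label{R:aut}
The automorphism in Corollary \ref{C:first} cannot be avoided when $Z$ has
length at least 2. If $g\in G$ extends to an automorphism of $D_2$, then it
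preserves the class of \eqref{E:conormal} up to an automorphism of $L$, so
$g^*e_X\in\C^*e_X$. But $G$ is transitive on $W^\circ$ and $\dim W\geq2$, so
some $g$ does not extend. An embedding and its composite with such a $g$ admit
no 2-equivalence inducing the identity on $D$. The gluing argument of
\cite[\S4.2]{Tamas} keeps $D$ pointwise fixed, so it does not suffice in these
cases. The statement of the Main Theorem is unaffected, because the isomorphism
$D\simeq D'$ is not prescribed there.
\end{remark}

\section{The vanishing of $H^1(D,\Omega_D(k))$}\label{vanish}

For sections $a,b$ of a line bundle $A$, the expression $a\,\dd b-b\,\dd a$,
computed in any local trivialization, is a well-defined section of
$\Omega\otimes A^2$.

\subsection{Computations on the elliptic curve}

\begin{lemma}\label{L:wronski}
Let $A$ be a line bundle of degree $d\geq5$ on an elliptic curve $C$.
\begin{enumerate}
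\item The ring $\bigoplus_{k\geq0}H^0(C,A^k)$ is generated in degree one.
\item The sections $a\,\dd b-b\,\dd a$, for $a,b\in H^0(C,A)$, span
$H^0(C,\Omega_C\otimes A^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the origin $o$ of $C=\C/\Lambda$ so that $A\simeq\OO_C(d\cdot o)$, and
put $V_m=H^0(\OO_C(m\cdot o))$. The pole orders occurring in $V_m$ are
$0,2,3,\dots,m$, and any set of functions realizing all these orders spans
$V_m$. For $m\geq3$, the products of elements of $V_d$ and $V_m$ realize all
the orders in $V_{d+m}$. This proves (1).

For (2), let $S\subset V_{2d}$ be the span of the Wronskians $[a,b]=ab'-a'b$
with $a,b\in V_d$. We must show that $S=V_{2d}$. If $a$ and $b$ have pole
orders $i\neq j$, then $[a,b]$ has pole order $i+j+1$. Pairs of the form
$(0,j)$, $(2,d-1)$ and $(i,d)$ give every order from $3$ to $2d$. It remains to
show that $S$ contains $1$ and $\wp$.

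Put $x=\wp$ and $y=\wp'$. Then $y^2=P(x)$ and $y'=Q(x)$, where $P$ is a cubic
with distinct roots and $Q$ is half its derivative. Since $d\geq5$, the space
$V_d$ contains $1,x,y,x^2,xy$. We compute
\begin{gather*}
[1,y]=Q,\qquad [1,xy]=xQ+P,\qquad [x,y]=xQ-P,\\
[x,xy]=x^2Q,\qquad [x^2,y]=x^2Q-2xP.
\end{gather*}
So $S$ contains $Q,xQ,x^2Q,P,xP$. These five polynomials are linearly
independent, because $P$ and $Q$ are coprime. Hence they span all polynomials
in $x$ of degree at most 4, including $1$ and $x$.
\end{proof}

\subsection{Back to the surface}

\begin{theorem}\label{T:vanish}
Let $D$ be a del Pezzo surface of degree $d\geq5$ with at most Du Val
singularities. Then $H^1(D,\Omega_D(k))=0$ for all $k\geq1$.
\end{theorem}

\begin{proof}
Let $k\geq2$. Since $D$ is smooth along $C=\{s=0\}$, we have exact sequences
\begin{gather}
0\lright\Omega_D(k-1)\xrightarrow{\ s\ }\Omega_D(k)
\lright\Omega_D(k)|_C\lright0,\label{E:restrict}\\
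0\lright\OO_C(k-1)\xrightarrow{\ \dd s\ }\Omega_D(k)|_C
\lright\Omega_C(k)\lright0.\label{E:curve}
\end{gather}
Also $H^0(D,L^m)\to H^0(C,\OO_C(m))$ is surjective for every $m$, because
$H^1(D,L^{m-1})=0$.

Let $R\subset H^0(\Omega_D(k)|_C)$ be spanned by the restrictions of the global
sections
\[
c\,(a\,\dd b-b\,\dd a),\qquad a,b\in H^0(D,L),\quad c\in H^0(D,L^{k-2}).
\]
For $b=s$ the restriction is $ca\,\dd s$. So by Lemma \ref{L:wronski}(1), $R$
contains the subspace $H^0(\OO_C(k-1))$ given by \eqref{E:curve}. By Lemma
\ref{L:wronski}(2), the image of $R$ in $H^0(\Omega_C(k))$ is
$H^0(\OO_C(k-2))\cdot H^0(\Omega_C(2))$. As $\Omega_C$ is trivial, this is all
of $H^0(\Omega_C(k))$, again by part (1). Therefore $R=H^0(\Omega_D(k)|_C)$.

Thus \eqref{E:restrict} is exact on global sections, and
$H^1(\Omega_D(k-1))\to H^1(\Omega_D(k))$ is injective for every $k\geq2$. These
groups are zero for large $k$ by Serre vanishing, so they are all zero.
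\end{proof}

This is \eqref{E:V}, and the proof of the Main Theorem is complete.

\end{document}
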